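# A short proof that Peierls–Nabarro dislocation loops move by mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patrizi and Vaughan proved that nested transition layers of the Allen–Cahn equation with the half-Laplacian and a periodic potential converge to fronts that move independently by mean curvature. Their result holds in every dimension $n\ge2$ and past singularities. We give a short proof of the full theorem. One change of variables shows that curvature acts on a layer as a slowly varying applied stress, so the barrier needs only one fixed corrector of one variable. An induction on the height of the solution replaces the superposition of layers.

## 1. Introduction

Let $n\ge 2$ and set
$$
\mathcal I_nv(x)=\mathrm{P.V.}\int_{\mathbb R^n}\frac{v(x+z)-v(x)}{|z|^{n+1}}\,dz,
\qquad
C_n=\int_{\mathbb R^{n-1}}\frac{dy}{(1+|y|^2)^{(n+1)/2}} .
$$
Let $W\in C^3(\mathbb R)$ be $1$-periodic, with $W=0$ on $\mathbb Z$, $W>0$ elsewhere, and $\alpha:=W''(0)>0$. For $0<\varepsilon<1$ write $\ell=|\ln\varepsilon|$. The rescaled Peierls–Nabarro equation is
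$$
\mathcal E[u]:=\varepsilon\,\partial_tu-\frac1\ell\,\mathcal I_nu+\frac1{\varepsilon\ell}\,W'(u)=0
\qquad\text{in }(0,\infty)\times\mathbb R^n. \tag{1}
$$
The *layer* $\phi$ is the solution of
$$
C_n\mathcal I_1\phi=W'(\phi),\qquad \phi'>0,\qquad \phi(-\infty)=0,\quad \phi(0)=\tfrac12,\quad \phi(+\infty)=1. \tag{2}
$$
Put
$$
c_0=\Big(\int_{\mathbb R}\phi'^2\Big)^{-1},\qquad \kappa=\frac{|S^{n-2}|}{2(n-1)},\qquad \mu=c_0\kappa .
$$
By a *level-set solution* we mean a bounded, uniformly continuous viscosity solution on $[0,\infty)\times\mathbb R^n$ of the mean curvature equation [7, 8]
$$
\partial_tU=\mu\,|\nabla U|\operatorname{div}\frac{\nabla U}{|\nabla U|}. \tag{3}
$$

Let $\Omega^N\Subset\dots\Subset\Omega^1$ be bounded open sets with smooth boundaries. Let $d_i^0$ be the signed distance to $\partial\Omega^i$, positive inside. Let $U^i$ be a level-set solution whose initial value has the sign of $d_i^0$ and is constant outside a ball. The positive, zero and negative sets of $U^i(t,\cdot)$ form the level-set evolution of $\Omega^i$.

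**Theorem 1** (Patrizi–Vaughan [14, Theorem 1.1]). *Let $u^\varepsilon$ be the solution of (1) with $u^\varepsilon(0,\cdot)=\sum_{i=1}^N\phi(d_i^0/\varepsilon)$. As $\varepsilon\to0$, locally uniformly in $(t,x)$,*
$$
u^\varepsilon\to
\begin{cases}
N&\text{in }\{U^N>0\},\\
i&\text{in }\{U^i>0\}\cap\{U^{i+1}<0\},\quad 1\le i\le N-1,\\
0&\text{in }\{U^1<0\}.
\end{cases}
$$

We deduce this from a one-sided statement. For an integer $k$ and a set $S\subset[0,\infty)\times\mathbb R^n$, write
$$
u^\varepsilon\succeq k\ \text{ on }S
\qquad\text{if}\qquad
\inf_S u^\varepsilon\ge k-o(\varepsilon\ell)\quad\text{as }\varepsilon\to0 .
$$

**Theorem 2.** *Let $u^\varepsilon\in C([0,\infty)\times\mathbb R^n)$ be uniformly bounded viscosity solutions of (1), let $U$ be a level-set solution, and let $k\in\mathbb Z$. If $u^\varepsilon\succeq k$ on every compact subset of $\{t=0,\ U>0\}$, then $u^\varepsilon\succeq k$ on every compact subset of $\{U>0\}$.*

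### Previous work

González and Monneau [9] treated straight dislocations, that is, the one-dimensional problem. Imbert and Souganidis [12] treated one curved front, assuming the existence and asymptotics of certain travelling waves and correctors. Theorem 1 was proved in [14] for $W\in C^{4,\beta}$, and I know of no other complete proof. The later papers of Hasani and Patrizi [10, 11] concern operators of order less than one, for which the limit is different.

The proof in [14] studies the error made by inserting $\phi(d/\varepsilon)$ into the equation, where $d$ is a signed distance. A companion paper [15] shows that a weighted average of this error converges to the mean curvature. The error is then cancelled by correctors $\psi^i_\varepsilon(\xi;t,x)$ that depend on $\varepsilon$, on the point and on the front. The size, decay and derivative estimates for the error and the correctors occupy Sections 4 and 8–11 of [14]. Finally, $N$ corrected layers are superposed and their interactions are estimated.

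### What is new

The contribution of this paper is the proof, which differs in three ways.

1. **The error is computed pointwise** (Lemma 3). It equals $-\kappa\,\Delta d\,\ln\sqrt{d^2+\varepsilon^2}+O(1)$. This takes one change of variables, and it replaces both [15] and the estimates on the error in [14].
2. **The corrector does not depend on $\varepsilon$, $t$ or $x$** (Lemmas 4 and 5). It is a smooth function of one variable, constant outside a compact set. No estimates on a family of correctors are needed.
3. **Every barrier has a single layer** (Lemma 6). An induction on $k$ handles any number of fronts. The same lemma gives both the initial condition and the motion law.

As by-products, $W\in C^3$ suffices, and Theorem 2 assumes nothing about the initial profile, nesting or orientation of the fronts.

Several ideas are borrowed. The corrector equation is that of González and Monneau for an applied stress [9]. For operators of order less than one, a pointwise expansion and a one-dimensional corrector are also used in [10, 11]. The logarithmic self-stress of a curved dislocation is classical; see [6]. Studying the set where $u^\varepsilon\succeq k$ follows Barles–Souganidis and Barles–Da Lio [4, 1], as do [12, 14]. No result of [10, 11, 12, 14, 15] is used.

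## 2. Standard facts

We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The symbols $\nabla$, $D^2$ and $\Delta$ act on $x$.

**The layer.** Problem (2) has a unique solution. It has finite $C^{2,\beta}(\mathbb R)$ norm for some $\beta>0$, and there are $c,C>0$ such that
$$
0<\phi'(\xi)\le C\langle\xi\rangle^{-2}\quad(\xi\in\mathbb R),
\qquad
1-\phi(\xi)\ge c/\xi\quad(\xi\ge1). \tag{4}
$$
See [5, Theorem 1.2 and Lemma 2.3] and [9, Theorem 3.1]. In particular, $|\phi(\xi)-\mathbf 1_{\{\xi>0\}}|\le C\langle\xi\rangle^{-1}$.

**Plane waves.** For $f\in C_b^2(\mathbb R)$ and $p\in\mathbb R^n$, integrating first over the directions orthogonal to $p$ gives
$$
\mathrm{P.V.}\int_{\mathbb R^n}\frac{f(\xi+p\cdot z)-f(\xi)}{|z|^{n+1}}\,dz=|p|\,C_n\mathcal I_1f(\xi). \tag{5}
$$

**Viscosity solutions of (1)** [3, 13]. Bounded Lipschitz data give a unique bounded continuous solution. In Theorem 1, comparison with the constant solutions $0$ and $N$ gives $0\le u^\varepsilon\le N$. Beyond this we use only the following property of a solution $u$.

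**(T)** Let $v\in C_b^2(\mathbb R^{1+n})$ and $t>\tau>0$. If $v\le u$ on $[t-\tau,t]\times B_r(x)$, with equality at $(t,x)$, then
$$
\mathcal E[v](t,x)\ge-\frac{C(n)\,\|u-v\|_\infty}{r\,\ell}.
$$

This is the supersolution inequality, in which $\mathcal I_n$ acts on $v$ for $|z|<r$ and on $u$ for $|z|>r$. The right side accounts for the tail $\int_{|z|>r}|z|^{-n-1}dz=C/r$. As usual for parabolic equations, touching from earlier times is enough.

**Viscosity solutions of (3).** Constant multiples of solutions are solutions. Let $\chi$ be bounded and lower semicontinuous on $[0,\infty)\times\mathbb R^n$.

**(V1)** [2, Proposition 2.2] The function $\chi$ is a supersolution of (3) if and only if, for every $f\in C^2$, the following hold at each local minimum of $\chi-f$ with $t>0$:

- (a) if $\nabla f\ne0$, then $\partial_tf\ge\mu|\nabla f|\operatorname{div}(\nabla f/|\nabla f|)$;
- (b) if $\nabla f=0$ and $D^2f=0$, then $\partial_tf\ge0$.

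**(V2)** [8, Theorem 2.1] If $\chi$ is a supersolution, $U$ is a level-set solution and $U\le\chi$ at $t=0$, then $U\le\chi$ everywhere.

## 3. The half-Laplacian of a curved layer

Let $Q\subset\mathbb R^{1+n}$ be compact. A function $d$, smooth near $Q$, is a *strict front on $Q$* if
$$
|\nabla d|=1\quad\text{and}\quad\partial_td<\mu\Delta d
\qquad\text{in an open neighbourhood of }Q\cap\{d=0\}.
$$
By compactness, this neighbourhood contains $Q\cap\{|d|\le\rho\}$ for some $\rho>0$. Hence $d+s$ is also a strict front on $Q$ when $|s|\le\rho$.

In Lemmas 3 and 5 we multiply $d$ by a cutoff equal to $1$ near $Q$, so that $d\in C_c^\infty(\mathbb R^{1+n})$, and we write $\xi=d(t,x)/\varepsilon$. The symbols $O(\cdot)$ and $o(\cdot)$ are uniform on $Q$ as $\varepsilon\to0$, with all other parameters fixed.

**Lemma 3.** *If $d$ is a strict front on $Q$, then on $Q$*
$$
\mathcal I_n\big[\phi(d/\varepsilon)\big]=\frac1\varepsilon W'(\phi(\xi))+\kappa\,\Delta d\,\big(\ell-\ln\langle\xi\rangle\big)+O(1).
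$$

*Proof.* Note that $\ell-\ln\langle\xi\rangle=-\ln\sqrt{d^2+\varepsilon^2}$. Fix $(t,x)\in Q$ and omit $t$. Put $d_0=d(x)$, $p=\nabla d(x)$ and $\phi_\varepsilon=\phi(\cdot/\varepsilon)$. Take $\zeta\in C_c^\infty(B_1;[0,1])$ with $\zeta=1$ on $B_{1/2}$, and set
$$
q(z)=\zeta(z/r)\,\big(d(x+z)-d_0-p\cdot z\big).
$$
Then $q$ is supported in $B_r$, and $|q|\le C|z|^2$, $|\nabla q|\le C|z|$ with $C$ independent of $r$, $t$ and $x$. Fix $r$ so small that $|\nabla q|\le\frac12$ and $r\|\nabla d\|_\infty\le\rho/2$.

The functions $d(x+z)$ and $d_0+p\cdot z+q(z)$ agree on $B_{r/2}$. Since $0<\phi<1$, replacing the first by the second changes $\mathcal I_n[\phi_\varepsilon(d)](x)$ by $O(1)$. By (5), (2) and the fundamental theorem of calculus,
$$
\mathcal I_n[\phi_\varepsilon(d)](x)=\frac{|p|}\varepsilon W'(\phi(\xi))+\int_0^1J_\tau\,d\tau+O(1),
$$
where
$$
J_\tau=\int_{B_r}\phi_\varepsilon'\big(d_0+p\cdot z+\tau q(z)\big)\,\frac{q(z)}{|z|^{n+1}}\,dz .
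$$

*Case $|d_0|>\rho$.* The argument of $\phi_\varepsilon'$ is a convex combination of $d_0+p\cdot z$ and $d(x+z)$, so it lies within $\rho/2$ of $d_0$. By (4), both $J_\tau$ and $W'(\phi(\xi))$ are $O(\varepsilon)$. Thus every term in the lemma is $O(1)$.

*Case $|d_0|\le\rho$.* Now $|\nabla d|=1$ near $x$. After a rotation $p=e_n$, and $A=D^2d(x)$ satisfies $Ae_n=0$. We flatten the level sets by the change of variables
$$
y=z+\tau q(z)\,e_n .
$$
Since $|\nabla q|\le\frac12$ and $q$ is supported in $B_r$, this is a diffeomorphism of $B_r$. It satisfies $|y-z|\le\min\{|z|/2,\,C|z|^2\}$, and its Jacobian is $1+O(|z|)$ and at least $\frac12$. As $q(z)=\frac12Az\cdot z+O(|z|^3)$, we obtain
$$
J_\tau=\int_{B_r}\phi_\varepsilon'(d_0+y_n)\Big(\frac{Ay\cdot y}{2|y|^{n+1}}+O(|y|^{2-n})\Big)dy .
$$

Write $y=(y',s)$ and integrate the bracket over the slice $|y'|^2<r^2-s^2$. The error contributes at most $C\int_{|y'|<r}|y'|^{2-n}dy'=O(1)$. For the main term, $Ay\cdot y$ depends only on $y'$, and $\frac12\int_{S^{n-2}}A\omega\cdot\omega\,d\omega=\kappa\Delta d$. Using polar coordinates $y'=|s|\lambda\omega$ and putting $T=\sqrt{r^2-s^2}/|s|$, we get
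$$
\kappa\Delta d\int_0^T\frac{\lambda^n\,d\lambda}{\langle\lambda\rangle^{n+1}}
=\kappa\Delta d\,\ln\langle T\rangle+O(1)
=\kappa\Delta d\,\ln\frac r{|s|}+O(1).
$$
Now substitute $d_0+s=\varepsilon\eta$ and use $\int\phi'=1$. With $G(a)=\max\{\ln\frac r{\varepsilon a},0\}$,
$$
J_\tau=\kappa\Delta d\int_{\mathbb R}\phi'(\eta)\,G(|\eta-\xi|)\,d\eta+O(1).
$$

We have $|G(a)-G(b)|\le|\ln(a/b)|$, and the ratio $\langle\eta-\xi\rangle/\langle\xi\rangle$ lies between $(2\langle\eta\rangle)^{-1}$ and $2\langle\eta\rangle$. Therefore
$$
\big|G(|\eta-\xi|)-G(\langle\xi\rangle)\big|\le\ln\frac{\langle\eta-\xi\rangle}{|\eta-\xi|}+\ln\big(2\langle\eta\rangle\big).
$$
The first term on the right is a translate of a fixed integrable function, and $\phi'$ is bounded. The second term is integrable against $\phi'$ by (4). Hence $J_\tau=\kappa\Delta d\,G(\langle\xi\rangle)+O(1)$, uniformly in $\tau$. Finally, $G(\langle\xi\rangle)=\ell-\ln\langle\xi\rangle+O(1)$ because $\varepsilon\langle\xi\rangle$ is bounded above. ∎

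## 4. The corrector and the barrier

After division by $\ell$, the curvature term in Lemma 3 is nearly constant on the scale of the layer. So we only need to correct the layer for a constant force, and only approximately. Let
$$
\mathcal L=-C_n\mathcal I_1+W''(\phi).
$$

**Lemma 4.** *For every $\eta>0$ there is $\psi\in\frac1\alpha+C_c^\infty(\mathbb R)$ such that $|\mathcal L\psi-(1-c_0\phi')|\le\eta$ on $\mathbb R$.*

*Proof.* The operator $\alpha-C_n\mathcal I_1$ has Fourier symbol $\alpha+\pi C_n|\omega|$, so it is an isomorphism $H^{j+1}\to H^j$. The function $W''(\phi)-\alpha$ is Lipschitz and vanishes at infinity. Multiplication by it is therefore bounded on $L^2$ and on $H^1$, and compact from $H^1$ to $L^2$. It follows that $\mathcal L$ is self-adjoint and Fredholm on $L^2$ with domain $H^1$, and that
$$
f\in L^2,\quad \mathcal Lf\in H^1\quad\Longrightarrow\quad f\in H^2 .
$$
Differentiating (2) gives $\mathcal L\phi'=0$, so $\phi'\in H^2$.

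We claim that $\ker\mathcal L=\mathbb R\phi'$. Any $f\in\ker\mathcal L$ lies in $H^2\subset C^{1,1/2}$, vanishes at infinity, and solves $\mathcal Lf=0$ pointwise. Choose $R$ with $W''(\phi)>0$ outside $[-R,R]$, and set
$$
\tilde f=\lambda\phi'-f,\qquad\lambda=\max_{[-R,R]}f/\phi' .
$$
Then $\tilde f\ge0$ on $[-R,R]$, with equality at some point $\xi_0$. If $\tilde f$ were negative somewhere, it would have a negative global minimum outside $[-R,R]$. There $\mathcal L\tilde f<0$, which is impossible. So $\tilde f\ge0$ everywhere. Now
$$
0=\mathcal L\tilde f(\xi_0)=-C_n\int_{\mathbb R}\tilde f(\xi_0+s)\,s^{-2}\,ds
$$
forces $\tilde f\equiv0$, which proves the claim.

The function $g=1-W''(\phi)/\alpha-c_0\phi'$ lies in $H^1$, by (4) and because $\phi'\in H^2$. Moreover
$$
\int g\,\phi'=1-\frac{W'(1)-W'(0)}\alpha-1=0 .
$$
By the Fredholm alternative, $g=\mathcal Lf$ for some $f\in H^1$, and then $f\in H^2$. This says that $\mathcal L(\frac1\alpha+f)=1-c_0\phi'$. Since $\mathcal L:H^2\to H^1\subset L^\infty$ is continuous, it remains to approximate $f$ in $H^2$ by functions in $C_c^\infty$. ∎

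**Lemma 5** (barrier). *Let $d$ be a strict front on $Q$. For every small $\sigma>0$ there are functions $v^\varepsilon\in C_b^2(\mathbb R^{1+n})$, with $\|v^\varepsilon\|_\infty=O(1)$, such that:*

1. *$\mathcal E[v^\varepsilon]\le-\sigma/2+o(1)$ on $Q$;*
2. *$v^\varepsilon\le1-(\sigma/\alpha+o(1))\,\varepsilon\ell$ on $Q$;*
3. *$v^\varepsilon=\mathbf 1_{\{d>0\}}-(\sigma/\alpha+o(1))\,\varepsilon\ell$ on $Q\cap\{|d|\ge\delta\}$, for each $\delta>0$.*

*Proof.* Let $\sigma\le1$ be so small that
$$
\partial_td-\mu\Delta d+c_0\sigma\le0\qquad\text{on }Q\cap\{|d|\le\rho\}. \tag{6}
$$
Put $M=\kappa\|\Delta d\|_\infty+1$, and take $\psi$ from Lemma 4 with $\eta=\sigma/(2M)$. Define
$$
v^\varepsilon=\phi(\xi)+\varepsilon\ell\,w,\qquad
w=h\,\psi(\xi),\qquad
h=\kappa\,\Delta d\,\Big(1-\frac{\ln\langle\xi\rangle}\ell\Big)-\sigma .
$$
The derivatives of $\ln\langle\cdot\rangle$ are bounded. So for small $\varepsilon$ and $j=1,2$ we have, on all of $\mathbb R^{1+n}$,
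$$
|h|\le M,\qquad|D_{t,x}^jh|\le C\varepsilon^{-j}\ell^{-1},\qquad|w|\le C,\qquad|D^j_{t,x}w|\le C\varepsilon^{-j}. \tag{7}
$$

*Proof of 1.* We first show that on $Q$
$$
\varepsilon\,\mathcal I_nw=h\,C_n\mathcal I_1\psi(\xi)+o(1). \tag{8}
$$
Fix $(t,x)\in Q$, let $p=\nabla d(t,x)$, and consider
$$
F(z)=w(t,x+\varepsilon z)-h(t,x)\,\psi(\xi+p\cdot z).
$$
By (7) and Taylor's formula for $d$, we have $\|F\|_{C^2}\le C$ and $|F(z)|\le C(|z|/\ell+\varepsilon|z|^2)$. For $0<s<1$, splitting the integral at $|z|=s$ and $|z|=1/s$ gives
$$
|\mathcal I_nF(0)|\le Cs+Cs^{-1}\sup_{B_{1/s}}|F| .
$$
Letting $\varepsilon\to0$ and then $s\to0$ shows that $\mathcal I_nF(0)=o(1)$. By (5), this is (8) with an extra factor $|p|$ on the right. Where $|d|\le\rho$ we have $|p|=1$. Where $|d|>\rho$ we have $\mathcal I_1\psi(\xi)=o(1)$, because $\psi-1/\alpha$ has compact support. This proves (8).

By (7), Lemma 3, (8) and Taylor's formula for $W'$,
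$$
\begin{aligned}
\varepsilon\,\partial_tv^\varepsilon&=\phi'\,\partial_td+o(1),\\
\frac1\ell\,\mathcal I_nv^\varepsilon&=\frac{W'(\phi)}{\varepsilon\ell}+h+\sigma+h\,C_n\mathcal I_1\psi+o(1),\\
\frac{W'(v^\varepsilon)}{\varepsilon\ell}&=\frac{W'(\phi)}{\varepsilon\ell}+h\,W''(\phi)\psi+o(1),
\end{aligned}
$$
where the functions of one variable are evaluated at $\xi$. Combining these and using $|h|\eta\le\sigma/2$, we get
$$
\mathcal E[v^\varepsilon]=\phi'\,\partial_td+h\,(\mathcal L\psi-1)-\sigma+o(1)
\le\phi'\,(\partial_td-c_0h)-\frac\sigma2+o(1).
$$
Since $\mu=c_0\kappa$,
$$
\phi'\,(\partial_td-c_0h)=\phi'(\xi)\,(\partial_td-\mu\Delta d+c_0\sigma)+\mu\Delta d\,\frac{\phi'(\xi)\ln\langle\xi\rangle}\ell .
$$
The first term is nonpositive where $|d|\le\rho$, by (6), and is $O(\varepsilon^2)$ elsewhere, by (4). The second term is $O(1/\ell)$ by (4). This proves 1.

*Proof of 2 and 3.* Where $|d|\ge\ell^{-2}$, we have $\ell-\ln\langle\xi\rangle=O(\ln\ell)$, and $\psi(\xi)=1/\alpha$ for small $\varepsilon$. So $w=-\sigma/\alpha+o(1)$ there. Since $\phi<1$, this gives 2 in that region. It also gives 3, because $\phi(\xi)=\mathbf 1_{\{d>0\}}+O(\varepsilon)$ where $|d|\ge\delta$.

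Where $|d|\le\ell^{-2}$, (4) gives $\phi(\xi)\le\phi(1/(\varepsilon\ell^2))\le1-c\,\varepsilon\ell^2$. Since $w$ is bounded, 2 holds there too. ∎

## 5. Propagation of lower bounds

From now on $u^\varepsilon$ is a uniformly bounded family of continuous solutions of (1). For $0\le a<b$ and $r>0$, consider a cylinder and its thickened parabolic boundary:
$$
Q=[a,b]\times\overline B_{2r}(x_0),\qquad P=Q\setminus\big((a,b]\times B_r(x_0)\big). \tag{9}
$$

**Lemma 6.** *Let $d$ be a strict front on $Q$ and let $k\in\mathbb Z$. If $u^\varepsilon\succeq k$ on $P\cap\{d\ge-\delta_0\}$ for some $\delta_0>0$, then $u^\varepsilon\succeq k$ on $Q\cap\{d\ge-\delta\}$ for some $\delta>0$.*

*Proof.* We use induction on $k$. The conclusion is trivial for $k\le-\sup_\varepsilon\|u^\varepsilon\|_\infty$. Assume the lemma for $k-1$. The hypothesis for $k$ implies the hypothesis for $k-1$, so we can fix $\delta>0$ such that $d+2\delta$ is a strict front on $Q$ and
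$$
u^\varepsilon\succeq k-1\ \text{ on }K:=Q\cap\{d\ge-4\delta\},
\qquad
u^\varepsilon\succeq k\ \text{ on }K\cap P. \tag{10}
$$
Let $v^\varepsilon$ be the barrier of Lemma 5 for $d+2\delta$ and a small $\sigma>0$. Put $V=k-1+v^\varepsilon$. By (10) and parts 2 and 3 of Lemma 5, for small $\varepsilon$,
$$
V<u^\varepsilon\qquad\text{on }K\cap P\text{ and on }K\cap\{d\le-3\delta\}. \tag{11}
$$

We claim that $V<u^\varepsilon$ on all of $K$ for small $\varepsilon$. If not, choose $(t,x)$ in the compact set $K\cap\{V\ge u^\varepsilon\}$ with $t$ minimal. By (11),
$$
t>a,\qquad|x-x_0|<r,\qquad d(t,x)>-3\delta .
$$
Hence $K$ contains a cylinder $[t-\tau,t]\times B_{r'}(x)$, where $\tau>0$ and the radius $r'>0$ is independent of $\varepsilon$. By minimality of $t$ and continuity, $V\le u^\varepsilon$ on this cylinder, with equality at $(t,x)$. So (T) gives $\mathcal E[V](t,x)\ge-C/\ell$. But $W$ is periodic, so $\mathcal E[V]=\mathcal E[v^\varepsilon]\le-\sigma/2+o(1)$. This is a contradiction for small $\varepsilon$.

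The claim and part 3 of Lemma 5 give
$$
u^\varepsilon\ge k-(\sigma/\alpha+o(1))\,\varepsilon\ell\qquad\text{on }Q\cap\{d\ge-\delta\}.
$$
Since $\delta$ does not depend on $\sigma$, we may let $\sigma\to0$. ∎

**Corollary 7.** *Let $\theta=1/(16n\mu)$. If $u^\varepsilon\succeq k$ on $\{a\}\times\overline B_r(x_0)$, then $u^\varepsilon\succeq k$ on $[a,a+\theta r^2]\times\overline B_{r/4}(x_0)$.*

*Proof.* Take $b=a+\theta r^2$ in (9) and
$$
d(t,x)=\frac r2-\frac{4n\mu}r\,(t-a)-|x-x_0| .
$$
Here $|x-x_0|$ is smoothed inside $B_{r/8}(x_0)$, keeping its values there in $[0,r/8]$. On $Q\cap\{d=0\}$ we have $|x-x_0|\ge r/4$, so $\mu\Delta d\ge-4(n-1)\mu/r>\partial_td$. Thus $d$ is a strict front on $Q$.

The set $P\cap\{d\ge-r/4\}$ lies in $\{a\}\times\overline B_r(x_0)$, and $d\ge0$ on $[a,b]\times\overline B_{r/4}(x_0)$. Apply Lemma 6. ∎

## 6. Proof of the theorems

*Proof of Theorem 2.* Let $D$ be the set of points of $[0,\infty)\times\mathbb R^n$ that have a relative neighbourhood on which $u^\varepsilon\succeq k$. This set is relatively open, so $\chi=\mathbf 1_D$ is lower semicontinuous. By a finite covering, $u^\varepsilon\succeq k$ on every compact subset of $D$. We must show that $\{U>0\}\subset D$.

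After multiplying $U$ by a positive constant, we may assume $U\le1$. By the hypothesis and Corollary 7 with $a=0$, the set $D$ contains $\{t=0,\ U>0\}$. Hence $U\le\chi$ at $t=0$. If $\chi$ is a supersolution of (3), then (V2) gives $U\le\chi$ everywhere, and we are done.

It remains to verify (V1). Let $\chi-f$ have a local minimum at $z_0=(t_0,x_0)$, with $t_0>0$. If $z_0\in D$, then $\chi$ is constant near $z_0$. So $\nabla f=0$ and $\partial_tf=0$ at $z_0$, and (a) and (b) hold.

Suppose then that $z_0\notin D$. Normalize $f(z_0)=0$, so that $f\le\chi$ near $z_0$. We show that the failure of (a) or (b) would imply $z_0\in D$.

*Suppose (a) fails.* Replace $f$ by its second-order Taylor polynomial at $z_0$, minus a small positive multiple of $|z-z_0|^2$, where $z=(t,x)$. Then $f$ is smooth, (a) still fails, and $f<\chi$ in a punctured neighbourhood of $z_0$. In that punctured neighbourhood, $\{f\ge0\}\subset D$.

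Let $d(t,\cdot)$ be the signed distance to $\{f(t,\cdot)=0\}$, with the sign of $f$. Since $\nabla f(z_0)\ne0$, the function $d$ is smooth near $z_0$, with $|\nabla d|=1$. At $z_0$,
$$
\partial_td-\mu\Delta d=\frac{\partial_tf}{|\nabla f|}-\mu\operatorname{div}\frac{\nabla f}{|\nabla f|}<0 .
$$
So for small $r$, the function $d$ is a strict front on $Q=[t_0-r,t_0+r]\times\overline B_{2r}(x_0)$, and $d<0$ on the compact set $P\setminus D$. Hence, for some $\delta_0>0$, the set $P\cap\{d\ge-\delta_0\}$ is a compact subset of $D$. Lemma 6 gives $u^\varepsilon\succeq k$ on $Q\cap\{d\ge-\delta\}$, which is a neighbourhood of $z_0$. So $z_0\in D$.

*Suppose (b) fails.* Then $\nabla f=0$, $D^2f=0$ and $\partial_tf=-c<0$ at $z_0$. Put $a=t_0-\theta r^2/2$. On $\{a\}\times\overline B_r(x_0)$, Taylor's formula gives $f=c\,\theta r^2/2+o(r^2)$ as $r\to0$. For small $r$ this is positive, so $\{a\}\times\overline B_r(x_0)\subset D$. Corollary 7 then gives $z_0\in D$. ∎

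*Proof of Theorem 1.* On a compact subset of $\Omega^i$, the functions $d_1^0,\dots,d_i^0$ have a positive lower bound. By (4) and $\phi>0$, we get $u^\varepsilon(0,\cdot)\ge i-O(\varepsilon)$ there. Theorem 2 yields
$$
u^\varepsilon\ge i-o(\varepsilon\ell)\qquad\text{on compact subsets of }\{U^i>0\}. \tag{12}
$$

Likewise, by (4) and $\phi<1$, we have $u^\varepsilon(0,\cdot)\le i-1+O(\varepsilon)$ on compact subsets of $\mathbb R^n\setminus\overline{\Omega^i}$. The function $-u^\varepsilon$ solves (1) for the potential $s\mapsto W(-s)$. The layer of this potential is $1-\phi(-\xi)$, so $\mu$ is unchanged. Theorem 2, applied to $-u^\varepsilon$ and $-U^i$ with $k=1-i$, yields
$$
u^\varepsilon\le i-1+o(\varepsilon\ell)\qquad\text{on compact subsets of }\{U^i<0\}. \tag{13}
$$
The theorem follows from (12) and (13) for $i=1,\dots,N$, together with $0\le u^\varepsilon\le N$. ∎
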